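\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,sort,round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Naturals}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\absval}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{nosep,label=(\alph*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

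\title{Strong maximum a posteriori estimation in Banach spaces\\with non-Gaussian series priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lambley (\emph{Inverse Probl.}\ \textbf{39}:125010, 2023) proved that posteriors with a Gaussian prior on a separable Banach space have strong maximum a posteriori estimators, and that these are the minimisers of the Onsager--Machlup functional.
This article extends that theorem to random series priors with independent super-Gaussian coefficients, again in every separable Banach space and with no compatibility condition between the norm and the expansion.
The class contains all centred Gaussian priors, the Besov and $p$-exponential priors with $0<p\leq2$, and Cauchy, Student and symmetric stable series.
The range of $p$ is optimal: for every $p>2$, one linear observation with Gaussian noise can give a posterior without even a weak mode.
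For identically distributed coefficients with a regular density, the theorem holds in every space if and only if the log-density has nonzero curvature at the origin.
The main tool is an inequality which bounds the relative mass of a shifted ball by a tail probability of the prior.

\smallskip\noindent\textbf{Keywords.} Anderson inequality $\bullet$ Bayesian inverse problems $\bullet$ Besov priors $\bullet$ heavy-tailed priors $\bullet$ maximum a posteriori estimation

\smallskip\noindent\textbf{2020 MSC.} 28C20 $\bullet$ 60B11 $\bullet$ 60E15 $\bullet$ 62F15 $\bullet$ 62G05
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the Bayesian approach to inverse problems \citep{Stuart2010}, a prior for an unknown function is often built by giving independent random coefficients to a fixed system of functions.
Gaussian coefficients are the most tractable choice, but other laws are preferred when the unknown is sparse or has edges, as with the Besov priors of \citet{LSS2009} and their heavy-tailed relatives.
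With such priors it is common to summarise the posterior by minimising a penalised misfit functional, and to call the result a \emph{maximum a posteriori (MAP) estimator}.

This article asks when such a minimiser really is a most likely point.
We consider a prior $\mu_0$ on a separable Banach space $X$ and a posterior probability measure
\begin{equation}
\label{eq:posterior}
\mu^y(\rd x)=\exp\bigl(-\Phi(x)\bigr)\,\mu_0(\rd x),
\end{equation}
where the \emph{potential} $\Phi\colon X\to\Reals$ is continuous and includes the normalising constant.
For example, an observation $y=\mathcal{G}(x)+\text{noise}$ in $\Reals^d$, with $\mathcal{G}$ continuous and standard Gaussian noise, gives $\Phi(x)=\frac12\absval{\mathcal{G}(x)-y}^2$ up to a constant.
Following \citet{DLSV2013}, a \emph{strong mode}, or strong MAP estimator, is a point whose ball of radius $r$ carries asymptotically as much posterior mass as any ball of radius $r$ can, as $r\to0$.

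For Gaussian priors the theory is well developed.
After work in Hilbert spaces \citep{DLSV2013,Kretschmann2023} and in $\ell^p$ \citep{KW2023}, \citet[Theorem~1.1]{Lambley2023} treated every centred nondegenerate Gaussian prior on every separable Banach space.
Assuming that $\Phi+\eta\norm{\cdot}^2$ is bounded below for each $\eta>0$, that theorem shows that strong modes exist and agree with weak modes, generalised strong modes and minimisers of the Onsager--Machlup (OM) functional.
Its proof rests on the Hilbert structure of the Cameron--Martin space, and the extension to the $p$-exponential priors of \citet{ADH2021} is posed there as a problem.

The results known to us for non-Gaussian series use a norm adapted to the expansion.
\citet{ABDH2018} identified strong MAP estimators with OM minimisers for Besov-$1$ priors and finite-dimensional data, in Besov spaces normed as weighted $\ell^1$ spaces.
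\citet{AKLS2022b} derived OM functionals, and hence characterised weak modes, for product measures on weighted $\ell^p$ spaces and their isometric images; this covers Cauchy priors and Besov priors with $1\leq p\leq2$.
The restriction on the norm matters, because even equivalent norms can give a measure different OM functionals \citep[Example~B.4]{AKLS2022a}.
In particular, these results do not cover a wavelet series regarded as a random continuous function with the supremum norm.

Here the norm is arbitrary.
We call $\mu_0$ a \emph{series prior} if it is the law of an almost surely convergent series
\begin{equation}
\label{eq:series}
S=\sum_{i}\xi_ie_i
\end{equation}
with the following two properties.
First, $(e_i)$ is a finite or infinite sequence in $X$ admitting functionals $f_i\in X^*$ with $f_i(e_j)=\delta_{ij}$; it need not be a Schauder basis.
Second, the $\xi_i$ are independent, with densities $\rho_i$ that are continuous, strictly positive, even and nonincreasing on $[0,\infty)$.
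Put $q_i\defeq-\log(\rho_i/\rho_i(0))$ and
\begin{equation}
\label{eq:I0}
I_0(x)\defeq
\begin{cases}
\sum_iq_i(f_i(x))&\text{if }x=\sum_if_i(x)e_i,\\
+\infty&\text{otherwise,}
\end{cases}
\qquad E\defeq\{I_0<\infty\},\qquad I^y\defeq I_0+\Phi.
\end{equation}
The density $\rho_i$ is \emph{super-Gaussian} if $\tau\mapsto q_i(\sqrt\tau)$ is concave on $[0,\infty)$.
This holds for scale mixtures of centred Gaussians, and in particular for the $p$-exponential densities $\rho(t)\propto\exp(-\absval{t}^p/p)$ with $0<p\leq2$.

\begin{theorem}
\label{thm:main}
Let $\mu_0$ be a series prior with super-Gaussian coefficient densities on a separable Banach space $X$, and let $\mu^y$ be given by \eqref{eq:posterior} with $\Phi$ continuous.
Suppose that there is a nondecreasing function $g\colon[0,\infty)\to\Reals$ such that
\begin{equation}
\label{eq:growth}
\Phi(x)\geq-g(\norm{x})\ \text{ for all }x\in X,\qquad\int_X\exp\bigl(g(\kappa\norm{x})\bigr)\,\mu_0(\rd x)<\infty,
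\end{equation}
for some $\kappa>5$, or for some $\kappa>1$ if every $\rho_i$ is a Gaussian scale mixture.
Then:
\begin{enumerate}
\item the strong modes of $\mu^y$ form a nonempty compact subset of $X$ contained in $E$;
\item $I^y$ is an OM functional for $\mu^y$ on $E$, property $M(\mu^y,E)$ holds, and the sets of strong modes, of generalised strong modes and of weak modes all equal the set of minimisers of $I^y$.
\end{enumerate}
\end{theorem}

Any potential that is bounded below satisfies \eqref{eq:growth} with constant $g$, however heavy the tails of the prior.
Every centred Gaussian measure is a series prior (Section~\ref{sec:series}), and the hypothesis of \citet{Lambley2023} implies \eqref{eq:growth} by Fernique's theorem, so Theorem~\ref{thm:main} contains the Gaussian result.
With $\kappa=1$, condition \eqref{eq:growth} is the usual criterion for $\exp(-\Phi)$ to be integrable.
For Gaussian scale mixtures the theorem therefore needs only an arbitrarily small margin beyond that criterion, and some margin is necessary (Proposition~\ref{prop:growth_sharp}).

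For $p$-exponential priors the theorem fails for every $p>2$ (Proposition~\ref{prop:flat}).
The cause is the flatness of the density at the origin.
Our second theorem shows that this is the only obstruction for identically distributed coefficients whose density is \emph{regular}, a smoothness and moment condition (Definition~\ref{def:regular}) that allows tails lighter than Gaussian.

\begin{theorem}
\label{thm:dichotomy}
Let $\rho=\rho(0)\ee^{-q}$ be a regular density. The following are equivalent:
\begin{enumerate}
\item $q''(0)>0$;
\item there is $\lambda<\infty$ such that the conclusions of Theorem~\ref{thm:main} hold for every separable Banach space, every series prior on it with all $\rho_i=\rho$, and every continuous potential satisfying \eqref{eq:growth} for some $\kappa>\lambda$;
\item for every such space and prior, and every continuous potential that is bounded below, the posterior has a weak mode or a generalised strong mode.
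\end{enumerate}
\end{theorem}

For instance, $q(t)=at^2+t^4$ has these properties for every $a>0$ and loses them at $a=0$.
Part of the theory survives for flat densities: if $(e_i)$ is unconditional, then generalised strong modes exist and are the minimisers of $I^y$ whatever the $\rho_i$ (Theorem~\ref{thm:generalised}), although strong modes may be absent (Proposition~\ref{prop:c0}).

\subsection{Outline}
Section~\ref{sec:preliminaries} recalls the notions of mode and represents the coefficient densities as scale mixtures.
Section~\ref{sec:small-ball} proves the main estimate (Proposition~\ref{prop:Anderson}) and uses it to obtain a compactness criterion and the OM functional of the prior.
Section~\ref{sec:existence} passes to the posterior and proves Theorem~\ref{thm:main}.
Section~\ref{sec:sharpness} gives the counterexamples and completes the proof of Theorem~\ref{thm:dichotomy}, and Section~\ref{sec:closing} lists some remaining questions.

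\section{Preliminaries and related work}
\label{sec:preliminaries}

Throughout, $X$ is a separable real Banach space, $B_r(x)$ is the closed ball of radius $r>0$ about $x$, and $\exp(-\infty)=0$.

\subsection{Mode theory}

The three kinds of mode below are due, in order, to \citet{DLSV2013}, \citet{CHKP2019} and \citet{HB2015}; the last is taken in the global form of \citet{AKLS2022a}.

\begin{definition}
Let $\mu$ be a Borel probability measure on $X$ and put $M_r\defeq\sup_{x\in X}\mu(B_r(x))$. A point $x^\star\in X$ is
\begin{enumerate}
\item a \emph{strong mode} if $\mu(B_r(x^\star))/M_r\to1$ as $r\to0$;
\item a \emph{generalised strong mode} if, whenever $r_n\to0$, there are $x_n\to x^\star$ with $\mu(B_{r_n}(x_n))/M_{r_n}\to1$;
\item a \emph{weak mode} if $x^\star\in\supp(\mu)$ and $\limsup_{r\to0}\mu(B_r(x))/\mu(B_r(x^\star))\leq1$ for every $x\in X$.
\end{enumerate}
\end{definition}

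A strong mode is both a generalised strong mode and a weak mode.

\begin{definition}
Let $\varnothing\neq E\subseteq\supp(\mu)$. A function $I\colon E\to\Reals$ is an \emph{OM functional} for $\mu$ if
\[
\lim_{r\to0}\frac{\mu(B_r(x))}{\mu(B_r(x'))}=\exp\bigl(I(x')-I(x)\bigr)\quad\text{for all }x,x'\in E.
\]
\emph{Property $M(\mu,E)$} \citep{AKLS2022a} holds if, for some $x'\in E$, the same ratio tends to zero for every $x\notin E$.
\end{definition}

\citet{KLS2023} classify these and other small-ball modes, and show that they can differ even for measures with a continuous density with respect to a Gaussian.
Among other non-Gaussian priors, \citet{CHKP2019} characterise generalised modes for series with uniform coefficients, and \citet{LST2026} treat weak and strong modes for the radial projection of a Gaussian onto the sphere of a Hilbert space.
Neither of these is a series prior in our sense.

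\subsection{Series priors}
\label{sec:series}

For a series prior and $N\geq0$, define the bounded projections
\[
P_Nx\defeq\sum_{i\leq N}f_i(x)e_i,\qquad Q_Nx\defeq x-P_Nx,
\]
so that $Q_0$ is the identity.
Almost surely $f_i(S)=\xi_i$, the partial sums of \eqref{eq:series} are $S_N\defeq P_NS$, and $Q_NS\to0$.
Let $E_0\subseteq E$ be the linear span of the $e_i$.
A shift by $z=\sum_{i\leq N}z_ie_i\in E_0$ alters only finitely many coefficients, and so
\begin{equation}
\label{eq:shift}
\mu_0(A+z)=\int_A\exp\Bigl(-\sum_{i\leq N}\bigl[q_i(f_i(u)+z_i)-q_i(f_i(u))\bigr]\Bigr)\,\mu_0(\rd u)
\end{equation}
for every Borel set $A$.
The sequence $(e_i)$ is \emph{$K$-unconditional} if $\norm{\sum\pm z_ie_i}\leq K\norm{\sum z_ie_i}$ for all finite sums and all choices of sign.

To see that a centred Gaussian measure $\gamma$ is a series prior, use the Gram--Schmidt procedure to choose $f_i\in X^*$ forming an orthonormal basis of the $L^2(\gamma)$-closure of $X^*$, and put $e_i\defeq\int xf_i(x)\,\gamma(\rd x)$.
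Then $f_i(e_j)=\delta_{ij}$, the $e_i$ form an orthonormal basis of the Cameron--Martin space, and $x=\sum_if_i(x)e_i$ for $\gamma$-almost every $x$ \citep[Theorem~3.5.1]{Bogachev1998}.
In this case $E$ is the Cameron--Martin space and $I_0$ is half its squared norm.

\subsection{Scale mixtures}

A density $\rho$ is a \emph{scale mixture} of a density $k$ if it is the density of $s\zeta$, where $s>0$ and $\zeta$ are independent and $\zeta$ has density $k$.
The $p$-exponential densities with $0<p\leq2$ and the Student, logistic and symmetric stable densities are scale mixtures of the standard Gaussian \citep{AM1974,ENT2018}.
For any such mixture $\rho(\sqrt\tau)$ is a mixture of exponentials in $\tau$, hence log-convex, so $\rho$ is super-Gaussian.
The super-Gaussian class, called \emph{strongly} super-Gaussian by \citet{PKM2010}, is strictly larger; it contains the Huber density, for example.

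\begin{definition}
\label{def:regular}
An even density $\rho=\rho(0)\ee^{-q}$ is \emph{regular} if $q\in C^3(\Reals)$, $q'>0$ on $(0,\infty)$, $\liminf_{t\to\infty}tq'(t)>0$, and
\[
\int_\Reals\bigl(t^2+W(t)\bigr)\rho(t)\,\rd t<\infty,\qquad W(t)\defeq\max_{\absval{v}\leq\absval{t}+1}\absval{q''(v)}.
\]
\end{definition}

When a Gaussian mixture representation is not available, we use the kernels
\[
k_\varepsilon(z)\defeq\frac{1-\varepsilon z^2}{2-2\varepsilon/3}\,\one\{\absval{z}<1\},\qquad0\leq\varepsilon\leq1,
\]
whose variances lie in $[\frac15,\frac13]$.
The first part of the next lemma is Khinchine's classical representation.

\begin{lemma}
\label{lem:mixtures}
Let $\rho$ be a continuous, positive, even density that is nonincreasing on $[0,\infty)$.
\begin{enumerate}
\item $\rho$ is a scale mixture of $k_0$.
\item If $\rho$ is super-Gaussian, then it is a scale mixture of $k_1$.
\item If $\rho$ is regular and $q''(0)>0$, then it is a scale mixture of $k_\varepsilon$ for some $\varepsilon>0$.
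\end{enumerate}
\end{lemma}

\begin{proof}
Put $R(\tau)\defeq\rho(\sqrt\tau)$, which decreases to zero. It suffices to find a nonnegative measure $\nu$ on $(0,\infty)$ with
\begin{equation}
\label{eq:mixture}
R(\tau)=\int_{(\tau,\infty)}\Bigl(1-\frac{\varepsilon\tau}{a}\Bigr)\,\nu(\rd a)\quad\text{for all }\tau>0.
\end{equation}
Indeed, this writes $\rho(t)$ as a nonnegative mixture of the densities $a^{-1/2}k_\varepsilon(a^{-1/2}t)$, and integration in $t$ shows that the mixing measure has mass one.
For (a), take $\nu=-\rd R$.
For (b), the function $R$ is log-convex and hence convex, so $R(\tau)=\int(a-\tau)_+\,R''(\rd a)$, and we take $\nu(\rd a)=aR''(\rd a)$.

For (c), let $b(\tau)\defeq-R'(\tau)=R(\tau)q'(\sqrt\tau)/(2\sqrt\tau)$.
There are $b_0,L>0$ with $\absval{b(\tau)-b_0}\leq L\sqrt\tau$ on $(0,1]$. For $0<\beta\leq\frac14$, define
\[
H(\tau)\defeq\beta\tau^\beta\int_\tau^\infty b(a)a^{-\beta-1}\,\rd a,
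\qquad\text{so that}\qquad H'(\tau)=\frac{\beta(H-b)(\tau)}{\tau},\quad0\leq H(\tau)\leq\frac{\beta R(\tau)}{\tau}.
\]
We claim that $H\leq b$ when $\beta$ is small.
If $\beta(4L+R(1))\leq b_0/2$ and $\tau\leq1$, then splitting the integral at $a=1$ gives
\[
H(\tau)\leq b_0(1-\tau^\beta)+\beta\bigl(4L+R(1)\bigr)\tau^\beta\leq b_0-\tfrac12b_0\tau^{1/4}.
\]
This is at most $b_0-L\sqrt\tau\leq b(\tau)$ for $\tau\leq\tau_0\defeq\min\{1,(b_0/2L)^4\}$, and $\tau_0$ does not depend on $\beta$.
On $[\tau_0,\infty)$ the function $\tau b(\tau)/R(\tau)=\frac12\sqrt\tau q'(\sqrt\tau)$ has a positive infimum, and the claim follows once $\beta$ is also below this infimum.

Now take $\varepsilon=\beta/(1+\beta)$ and $\nu(\rd a)=(1+\beta)(b-H)(a)\,\rd a$.
The right-hand side of \eqref{eq:mixture} lies between $0$ and $(1+\beta)R(\tau)$, and its derivative is
\[
-(b-H)(\tau)-\beta\int_\tau^\infty\frac{(b-H)(a)}{a}\,\rd a=-(b-H)(\tau)-H(\tau)=R'(\tau).
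\]
Both sides of \eqref{eq:mixture} vanish at infinity, so they agree.
\end{proof}

\subsection{Log-concavity and association}

We use three classical facts.
The \emph{Pr\'ekopa--Leindler inequality} states that nonnegative measurable functions on $\Reals^n$ with $H(\frac{u+v}2)\geq\sqrt{F(u)G(v)}$ for all $u,v$ satisfy $\int H\geq(\int F\int G)^{1/2}$; it implies that marginals of log-concave functions are log-concave \citep{Prekopa1973}.
\emph{Harris' inequality} \citep{Harris1960} states that $\EE[FG]\leq\EE F\,\EE G$ when $F$ and $G$ are nonnegative integrable functions of finitely many independent real random variables, with $F$ nondecreasing and $G$ nonincreasing in each variable.
Finally, a real random variable $Z$ with a log-concave density satisfies \emph{Gr\"unbaum's inequality}
\begin{equation}
\label{eq:Grunbaum}
\PP(Z\geq\EE Z)\geq\ee^{-1}.
\end{equation}
Indeed, $\bar F(t)\defeq\PP(Z\geq t)$ is log-concave and $\bar F(Z)$ is uniform on $(0,1)$, so Jensen's inequality gives $\log\bar F(\EE Z)\geq\EE\log\bar F(Z)=-1$.

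\section{Small-ball probabilities for series priors in Banach spaces}
\label{sec:small-ball}

The object of this section is the relative ball mass
\[
m_r(x)\defeq\frac{\mu_0(B_r(x))}{\mu_0(B_r(0))}.
\]
In the Gaussian case, \citet[Proposition~3.1]{Lambley2023} works with the bound $m_r(x)\leq\exp(-\min_{B_r(x)}I_0)$.
\citet[Remark~2.14]{ADH2021} note the lack of such an upper bound for $p$-exponential measures, and \citet{LS2023} give a bound in terms of $\norm{x}$ for Besov measures on the matching weighted $\ell^p$ space.
We avoid $I_0$ altogether and compare $m_r(x)$ with a \emph{tail probability} of the prior.
The comparison holds, with the same constants, for every remainder $Q_NS$ of the series, and this is what yields compactness.

\begin{proposition}[Explicit Anderson inequality in terms of tail probabilities]
\label{prop:Anderson}
Every series prior satisfies $\mu_0(B_r(0))>0$ and $m_r\leq1$.
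Moreover, there is $c<\infty$ such that
\begin{equation}
\label{eq:Anderson}
m_r(x)\leq c\,\PP\bigl(\lambda\norm{Q_NS}\geq\norm{Q_Nx}-r\norm{Q_N}\bigr)\quad\text{for all }x\in X,\ r>0,\ N\geq0
\end{equation}
in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item every $\rho_i$ is a Gaussian scale mixture, and $\lambda>1$ is arbitrary;
\item every $\rho_i$ is super-Gaussian, and $\lambda=5$;
\item every $\rho_i$ equals one regular density $\rho$ with $q''(0)>0$, and $\lambda\geq5$ is a constant depending only on $\rho$;
\item $(e_i)$ is $K$-unconditional, and $\lambda=2K$.
\end{enumerate}
\end{proposition}

The proof reduces to a dimension-free estimate in $\Reals^n$.
Its first assertion, the plain Anderson inequality for products of symmetric unimodal laws, is known \citep{Kanter1977}.
The device of conditioning on the scales and then applying an association inequality was used by \citet{ENT2018} to extend the Gaussian correlation inequality to Gaussian mixtures.

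\begin{lemma}
\label{lem:finite}
Let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates whose densities are scale mixtures of $k$, where $k$ is the standard Gaussian density or one of the $k_\varepsilon$.
Let $A,C\subseteq\Reals^n$ be closed and convex, with $C=-C$ and $\frac12(A-A)\subseteq C$.
Then $\PP(\xi\in A)\leq\PP(\xi\in C)$.
If moreover $\ell(u)\defeq\sum_i\ell_iu_i\geq t$ for all $u\in A$, then
\[
\PP(\xi\in A)\leq\PP(\xi\in C)\times
\begin{cases}
c_\lambda\,\PP\bigl(\lambda\ell(\xi)\geq t\bigr)&\text{if $k$ is Gaussian and }\lambda>1,\\[2pt]
\ee^2\,\PP\bigl(5\varepsilon^{-1/2}\ell(\xi)\geq t\bigr)&\text{if }k=k_\varepsilon\text{ with }\varepsilon>0,\\[2pt]
2\,\PP\bigl(2\sum_i\absval{\ell_i\xi_i}\geq t\bigr)&\text{if }k=k_0,
\end{cases}
\]
where $c_\lambda\in[2,\infty)$ depends only on $\lambda$.
\end{lemma}

\begin{proof}
By proving the result for $t'<t$ and letting $t'\uparrow t$, we may assume that $\ell>t$ on $A$; for the first assertion, take $\ell=0$ and $t=-1$.
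Write $\xi_i=s_i\zeta_i$ with all $2n$ variables independent and $\zeta_i$ of density $k$.
Let $\PP_s$ denote probability conditional on $s=(s_1,\dots,s_n)$, under which $\xi$ has density $p_s(u)=\prod_is_i^{-1}k(u_i/s_i)$.
Let $J\defeq\{k>0\}$, and put $\alpha=\frac12$ in the Gaussian case and $\alpha=\varepsilon$ if $k=k_\varepsilon$.
Then $k(z)\ee^{\alpha z^2}$ is log-concave, which gives
\begin{equation}
\label{eq:midpoint}
\sqrt{k(z)k(z')}\leq\exp\Bigl(-\alpha\Bigl(\frac{z-z'}2\Bigr)^2\Bigr)\,k\Bigl(\frac{z+z'}2\Bigr).
\end{equation}
Call $\theta\in J^n$ \emph{admissible for $s$} if $\sum_i\ell_is_i\theta_i>t$, and define
\[
w(s)\defeq\sup\bigl\{\exp(-\alpha\absval{\theta}^2)\bigm|\theta\text{ is admissible for }s\bigr\}\in[0,1],
\]
where $\absval{\theta}$ is the Euclidean norm and $\sup\varnothing=0$.
The function $w$ is lower semicontinuous, hence measurable.
It is nondecreasing in each $s_i$: if $s_i'\geq s_i$ for all $i$ and $\theta$ is admissible for $s$, then $(\theta_is_i/s_i')_i$ is admissible for $s'$ and has no larger norm.

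\emph{Step 1: fixed scales.}
Suppose that $u\in A$, $v\in-A$ and $p_s(u)p_s(v)>0$.
Then $\frac{u+v}2\in C$ and $\frac{u-v}2\in A$, so $\theta_i\defeq(u_i-v_i)/(2s_i)$ defines an admissible vector.
By \eqref{eq:midpoint}, $\sqrt{p_s(u)p_s(v)}\leq w(s)p_s(\frac{u+v}2)$.
As $p_s$ is even, the Pr\'ekopa--Leindler inequality for $p_s\one_A$, $p_s\one_{-A}$ and $w(s)p_s\one_C$ gives
\[
\PP_s(\xi\in A)\leq w(s)\,\PP_s(\xi\in C).
\]

\emph{Step 2: averaging over the scales.}
Fix $i$ and the scales $s_j$, $j\neq i$. The function
\begin{equation}
\label{eq:section}
v\mapsto\PP\bigl((s_1\zeta_1,\dots,s_{i-1}\zeta_{i-1},v,s_{i+1}\zeta_{i+1},\dots,s_n\zeta_n)\in C\bigr)
\end{equation}
is even, and is log-concave as a marginal of a log-concave function.
It is therefore nonincreasing in $\absval{v}$.
Substituting $v=s_i\zeta_i$ shows that $\PP_s(\xi\in C)$ is nonincreasing in $s_i$, and Harris' inequality yields
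\begin{equation}
\label{eq:Harris}
\PP(\xi\in A)\leq\PP(\xi\in C)\,\EE w(s).
\end{equation}
Since $w\leq1$, this proves the first assertion.
It also proves the second when $t\leq0$, because each of the three factors is then at least one by symmetry.

\emph{Step 3: comparison of $w$ with a tail probability.}
Let $t>0$. By \eqref{eq:Harris}, it suffices to bound $w(s)$ by the claimed factor with $\PP_s$ in place of $\PP$.
Fix $s$ and an admissible $\theta$; in particular $\ell\neq0$.

If $k$ is Gaussian, put $\sigma^2\defeq\sum_i\ell_i^2s_i^2$. Then $\absval{\theta}\geq t/\sigma$, so
\[
\ee^{-\absval{\theta}^2/2}\leq\ee^{-t^2/(2\sigma^2)}\leq c_\lambda\PP_s\bigl(\lambda\ell(\xi)\geq t\bigr),
\qquad c_\lambda\defeq\sup_{z\geq0}\frac{\ee^{-z^2/2}}{\PP(\zeta_1\geq z/\lambda)},
\]
and $c_\lambda$ is finite because $\lambda>1$.

If $k=k_\varepsilon$ with $\varepsilon>0$, let $v_\varepsilon\in[\frac15,\frac13]$ be its variance, and let $\mathbb{Q}$ have density $\prod_i(1+\sqrt\varepsilon\,\theta_i\zeta_i)$ with respect to $\PP_s$.
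As $\absval{\theta_i}<1$, this is a probability measure under which $\zeta$, and hence $\ell(\xi)$, has a log-concave density.
The $\mathbb{Q}$-mean of $\ell(\xi)$ is $\sqrt\varepsilon\,v_\varepsilon\sum_i\ell_is_i\theta_i>\sqrt\varepsilon\,t/5$.
For the event $D\defeq\{\ell(\xi)\geq\sqrt\varepsilon\,t/5\}$, the bound \eqref{eq:Grunbaum} and the Cauchy--Schwarz inequality give
\[
\ee^{-2}\leq\mathbb{Q}(D)^2\leq\PP_s(D)\prod_i\bigl(1+\varepsilon v_\varepsilon\theta_i^2\bigr)\leq\PP_s(D)\,\ee^{\varepsilon\absval{\theta}^2}.
\]
Thus $w(s)\leq\ee^2\PP_s(D)$.

If $k=k_0$, admissibility gives $\sum_i\absval{\ell_i}s_i>t$.
Each $\absval{\zeta_i}$ is uniform on $(0,1)$, so under $\PP_s$ the sum $\sum_i\absval{\ell_i\xi_i}$ is symmetric about $\frac12\sum_i\absval{\ell_i}s_i$.
Hence $2\PP_s(2\sum_i\absval{\ell_i\xi_i}\geq t)\geq1\geq w(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Anderson}]
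Fix $x$, $N$ and $r'>r$, and choose $\varphi\in X^*$ with $\norm{\varphi}\leq1$ and $\varphi(Q_Nx)=\norm{Q_Nx}$.
With $Tu\defeq\sum_{i\leq n}u_ie_i$, apply Lemma~\ref{lem:finite} to
\[
A=T^{-1}B_{r'}(x),\qquad C=T^{-1}B_{r'}(0),\qquad\ell=\varphi\circ Q_N\circ T,\qquad t=\norm{Q_Nx}-r'\norm{Q_N}.
\]
The kernel is Gaussian in case (i). By Lemma~\ref{lem:mixtures} we may use $k_1$ in case (ii), some $k_\varepsilon$ with $\varepsilon>0$ in case (iii), where we set $\lambda=5\varepsilon^{-1/2}$, and $k_0$ in case (iv).
Always $\ell(\xi)\leq\norm{Q_NS_n}$, and in case (iv) also $\sum_i\absval{\ell_i\xi_i}=\varphi(\sum_{N<i\leq n}\pm\xi_ie_i)\leq K\norm{Q_NS_n}$ for suitable signs.
In all four cases, therefore,
\[
\PP\bigl(S_n\in B_{r'}(x)\bigr)\leq c\,\PP\bigl(S_n\in B_{r'}(0)\bigr)\,\PP\bigl(\lambda\norm{Q_NS_n}\geq t\bigr).
\]
Let $n\to\infty$.
Since $S_n\to S$ almost surely, the lower limit of the left-hand side is at least $\mu_0(B_r(x))$.
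The two events on the right are defined by closed sets, so the upper limits of their probabilities are at most the corresponding probabilities for $S$.
Letting $r'\downarrow r$ gives \eqref{eq:Anderson} multiplied through by $\mu_0(B_r(0))$.

For an arbitrary series prior, the same limiting argument with the kernel $k_0$ and the first assertion of Lemma~\ref{lem:finite} gives $\mu_0(B_r(x))\leq\mu_0(B_r(0))$.
Countably many balls of radius $r$ cover $X$, so $\mu_0(B_r(0))>0$.
\end{proof}

The first consequence takes over the role played in the Gaussian theory by the compact embedding of the Cameron--Martin space.

\begin{corollary}
\label{cor:compact}
Let $\mu_0$ be a series prior satisfying \eqref{eq:Anderson}.
If $r_n\to0$ and $\liminf_nm_{r_n}(x_n)>0$, then $(x_n)$ is relatively compact in $X$.
\end{corollary}

\begin{proof}
Choose $a>0$ with $m_{r_n}(x_n)\geq a$ for large $n$.
The case $N=0$ of \eqref{eq:Anderson} shows that $(x_n)$ is bounded.
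Given $\delta>0$, choose $N$ with $c\,\PP(\lambda\norm{Q_NS}\geq\delta)<a$.
Then \eqref{eq:Anderson} forces $\norm{Q_Nx_n}<\delta+r_n\norm{Q_N}\leq2\delta$ for large $n$.
So all but finitely many $x_n$ lie within $2\delta$ of the sequence $(P_Nx_n)_n$, which is bounded in a finite-dimensional space.
As $\delta$ is arbitrary, $(x_n)$ is totally bounded.
\end{proof}

Next we control balls whose centres converge.

\begin{lemma}
\label{lem:limits}
Let $\mu_0$ be a series prior, and let $x_n\to x$ and $r_n\to0$. For each fixed $N$,
\begin{equation}
\label{eq:peel}
m_{r_n}(x_n)=\bigl(\ee^{-I_0(P_Nx)}+o(1)\bigr)\,m_{r_n}(x_n-P_Nx)\quad\text{as }n\to\infty.
\end{equation}
Furthermore:
\begin{enumerate}
\item $\lim_{r\to0}m_r(z)=\ee^{-I_0(z)}$ for every $z\in E_0$;
\item if $P_Nx\to x$, or if $\mu_0$ satisfies \eqref{eq:Anderson}, then $\limsup_nm_{r_n}(x_n)\leq\ee^{-I_0(x)}$.
\end{enumerate}
\end{lemma}

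\begin{proof}
Apply \eqref{eq:shift} with $z=P_Nx$ and $A=B_{r_n}(x_n-P_Nx)$.
For $u\in A$ and $i\leq N$ we have $\absval{f_i(u)}\leq\norm{f_i}(r_n+\norm{x_n-x})$, so the integrand converges uniformly to $\ee^{-I_0(P_Nx)}$.
This proves \eqref{eq:peel}, and (a) is the case $x_n=x=P_Nx=z$.

If $P_Nx\to x$, then $I_0(P_Nx)\uparrow I_0(x)$, and (b) follows from \eqref{eq:peel} and $m_r\leq1$.
Otherwise there is $\delta>0$ with $\norm{Q_Nx}>\delta$ for infinitely many $N$.
For these $N$, \eqref{eq:Anderson} gives $\limsup_nm_{r_n}(x_n)\leq c\,\PP(\lambda\norm{Q_NS}\geq\delta)$, and the right-hand side tends to zero as $N\to\infty$.
\end{proof}

A matching lower bound identifies the OM functional, which in particular does not depend on the norm.
The symmetrisation in the first half of the proof is classical for Gaussian measures and was used for $p$-exponential measures by \citet{ADH2021}.

\begin{proposition}
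\label{prop:OM}
In cases (i)--(iii) of Proposition~\ref{prop:Anderson},
\[
\lim_{r\to0}m_r(x)=\ee^{-I_0(x)}\quad\text{for every }x\in X,
\]
and the sets $\{I_0\leq a\}$, $a\in\Reals$, are compact.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:limits}(b), the limit formula requires only a lower bound for $x\in E$.
Note that $m_r$ is upper semicontinuous, because the balls are closed.

In cases (i) and (ii), the function $\tau\mapsto q_i(\sqrt\tau)$ is concave and vanishes at zero, so it is also subadditive. Hence
\[
\tfrac12q_i(v+z)+\tfrac12q_i(v-z)\leq q_i\bigl(\sqrt{v^2+z^2}\bigr)\leq q_i(v)+q_i(z)\quad\text{for }v,z\in\Reals.
\]
For $z\in E_0$, average \eqref{eq:shift} over the shifts $z$ and $-z$ with $A=B_r(0)$.
Since $m_r(z)=m_r(-z)$ and the exponential is convex, we obtain $m_r(z)\geq\ee^{-I_0(z)}$.
Taking $z=P_Nx$ and using upper semicontinuity gives $m_r(x)\geq\ee^{-I_0(x)}$.

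In case (iii), we first show that
\begin{equation}
\label{eq:conditional}
\EE\bigl[W(\xi_i)\bigm|S\in B_r(0)\bigr]\leq\EE W(\xi_1)\eqqcolon2L.
\end{equation}
For $n\geq i$ and $r'>r$, the function $v\mapsto\PP(S_n\in B_{r'}(0)\mid\xi_i=v)$ is an average of functions of the form \eqref{eq:section}, so it is a nonincreasing function of $\absval{v}$, while $W$ is a nondecreasing one.
Harris' inequality for the single variable $\absval{\xi_i}$ gives $\EE[W(\xi_i)\one\{S_n\in B_{r'}(0)\}]\leq2L\,\PP(S_n\in B_{r'}(0))$.
Letting $n\to\infty$ with Fatou's lemma, and then $r'\downarrow r$, proves \eqref{eq:conditional}.

Let $z=\sum_iz_ie_i\in E_0$ with all $\absval{z_i}\leq1$.
Taylor's theorem gives $q(\xi_i+z_i)-q(\xi_i)\leq q'(\xi_i)z_i+\frac12W(\xi_i)z_i^2$.
Conditionally on $S\in B_r(0)$, the variable $q'(\xi_i)$ is bounded and symmetric, so it has mean zero.
Jensen's inequality in \eqref{eq:shift}, together with \eqref{eq:conditional}, now yields $m_r(z)\geq\exp(-L\sum_iz_i^2)$.
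If $x\in E$, then $\sum_if_i(x)^2<\infty$, since $q(t)$ dominates a positive multiple of $\min\{t^2,1\}$.
By upper semicontinuity, $m_r(Q_Nx)\geq\exp(-L\sum_{i>N}f_i(x)^2)$ for all large $N$ and all $r$, and \eqref{eq:peel} gives
\[
\liminf_{r\to0}m_r(x)\geq\exp\Bigl(-I_0(P_Nx)-L\sum_{i>N}f_i(x)^2\Bigr).
\]
The right-hand side tends to $\ee^{-I_0(x)}$ as $N\to\infty$.

Finally, suppose that $I_0(x_n)\leq a$, and choose $r_n\to0$ with $m_{r_n}(x_n)\geq\ee^{-a}-1/n$.
By Corollary~\ref{cor:compact} a subsequence converges, and by Lemma~\ref{lem:limits}(b) its limit $x$ satisfies $I_0(x)\leq a$.
\end{proof}

\section{Existence of MAP estimators}
\label{sec:existence}

We measure posterior balls against the centred prior ball, writing
\[
m^y_r(x)\defeq\frac{\mu^y(B_r(x))}{\mu_0(B_r(0))},\qquad\overline m_r\defeq\sup_{x\in X}m^y_r(x),
\]
so that $\mu^y(B_r(x))/M_r=m^y_r(x)/\overline m_r$. By continuity of $\Phi$,
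\begin{equation}
\label{eq:transfer}
m^y_{r_n}(x_n)=\bigl(\ee^{-\Phi(x)}+o(1)\bigr)\,m_{r_n}(x_n)\quad\text{whenever }x_n\to x\text{ and }r_n\to0.
\end{equation}
Thus parts (a) and (b) of Lemma~\ref{lem:limits} also hold with $m^y_r$ and $I^y$ in place of $m_r$ and $I_0$, and we use them in this form below.

\subsection{Weak MAP estimators}

As in the Gaussian case, the description of weak modes does not need the growth condition \eqref{eq:growth}.

\begin{proposition}[Weak MAP estimators for series priors]
\label{prop:weak}
Let $\mu_0$ fall under one of cases (i)--(iii) of Proposition~\ref{prop:Anderson}, and let $\mu^y$ be a probability measure of the form \eqref{eq:posterior} with $\Phi$ continuous. Then
\begin{equation}
\label{eq:posterior_OM}
\lim_{r\to0}m^y_r(x)=\ee^{-I^y(x)}\quad\text{for every }x\in X.
\end{equation}
Consequently $I^y$ is an OM functional on $E$, property $M(\mu^y,E)$ holds, and the weak modes of $\mu^y$ are the minimisers of $I^y$.
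A weak mode exists if $I^y$ is \emph{coercive}, meaning that $I^y-aI_0$ is bounded below on $E$ for some $a>0$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:OM} and \eqref{eq:transfer} give \eqref{eq:posterior_OM}.
Hence $E\subseteq\supp(\mu^y)$, and $\mu^y(B_r(x))/\mu^y(B_r(x'))\to\exp(I^y(x')-I^y(x))$ for $x\in X$ and $x'\in E$.
This proves the OM and $M$-properties.
It also shows that a point of $E$ is a weak mode exactly when it minimises $I^y$, and, by comparison with $0\in E$, that no other point is a weak mode.
If $I^y$ is coercive, then a minimising sequence stays in a sublevel set of $I_0$.
These sets are compact, so $I^y$ is lower semicontinuous and attains its infimum.
\end{proof}

\subsection{Strong MAP estimators}

We follow the plan of \citet{DLSV2013}, in the form given to it by \citet{KW2023} and \citet{Lambley2023}: take centres whose balls have nearly maximal mass, extract a convergent subsequence, and identify the limit.
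Proposition~\ref{prop:Anderson} supplies both the boundedness and the compactness of the centres.

\begin{lemma}[Limit points of nearly maximising centres]
\label{lem:centres}
Let $\mu_0$ be a series prior satisfying \eqref{eq:Anderson}, and let $\Phi$ be continuous and satisfy \eqref{eq:growth} with $\kappa>\lambda$. Then:
\begin{enumerate}
\item if $r_n\to0$ and $m^y_{r_n}(x_n)/\overline m_{r_n}\to1$, then $(x_n)$ is relatively compact and each of its limit points minimises $I^y$;
\item $I^y$ attains its minimum, and $\overline m_r\to\exp(-\min I^y)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda\defeq\sup_X\ee^{-I^y}\in(0,\infty]$.
For $x\in E$ we have $P_Nx\to x$ and $I^y(P_Nx)\to I^y(x)$, so the supremum may be taken over $E_0$. Lemma~\ref{lem:limits}(a) then gives
\begin{equation}
\label{eq:lower}
\liminf_{r\to0}\overline m_r\geq\Lambda>0.
\end{equation}
Let $r\leq1$, and let $t\defeq\norm{x}$ be so large that $\kappa(t-1)/\lambda\geq t+1$. By \eqref{eq:growth} and the case $N=0$ of \eqref{eq:Anderson},
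\[
m^y_r(x)\leq c\,\ee^{g(t+1)}\,\PP\bigl(\lambda\norm{S}\geq t-1\bigr)\leq c\,\EE\Bigl[\ee^{g(\kappa\norm{S})}\one\{\lambda\norm{S}\geq t-1\}\Bigr].
\]
The last expression does not depend on $r$ and tends to zero as $t\to\infty$.
In view of \eqref{eq:lower}, a sequence $(x_n)$ as in (a) is therefore bounded, say by $t_0$.
For large $n$ we then have $m_{r_n}(x_n)\geq\ee^{-g(t_0+1)}m^y_{r_n}(x_n)$, which is bounded away from zero, and Corollary~\ref{cor:compact} shows that $(x_n)$ is relatively compact.

Along any subsequence with $x_n\to x$, Lemma~\ref{lem:limits}(b) and \eqref{eq:lower} give
\[
\Lambda\leq\liminf_n\overline m_{r_n}\leq\limsup_n\overline m_{r_n}=\limsup_nm^y_{r_n}(x_n)\leq\ee^{-I^y(x)}\leq\Lambda.
\]
So $x$ minimises $I^y$, $\Lambda$ is finite, and $\overline m_{r_n}\to\Lambda$ along the subsequence. This proves (a).
Centres as in (a) exist for every sequence $r_n\to0$, by the definition of the supremum, so (b) follows too.
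\end{proof}

This already settles the question of generalised strong modes. It applies in particular to $p$-exponential priors with any $p>0$ on an unconditional basis.

\begin{theorem}
\label{thm:generalised}
Let $\mu_0$ fall under any of cases (i)--(iv) of Proposition~\ref{prop:Anderson}, and let $\Phi$ be continuous and satisfy \eqref{eq:growth} with $\kappa>\lambda$.
Then $\mu^y$ has a generalised strong mode, and its generalised strong modes are exactly the minimisers of $I^y$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:centres}, minimisers exist and every generalised strong mode is one.
Conversely, let $x$ be a minimiser and let $r_n\to0$.
By Lemma~\ref{lem:limits}(a), $m^y_{r_n}(P_Nx)\to\ee^{-I^y(P_Nx)}$ for each $N$, and these limits tend to $\ee^{-I^y(x)}$ as $N\to\infty$.
Hence, if $N_n\to\infty$ slowly enough, the points $x_n\defeq P_{N_n}x$ satisfy $x_n\to x$ and $m^y_{r_n}(x_n)\to\ee^{-I^y(x)}=\lim_n\overline m_{r_n}$.
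\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, and of (a)$\Rightarrow$(b) in Theorem~\ref{thm:dichotomy}]
The prior falls under one of cases (i)--(iii) of Proposition~\ref{prop:Anderson} with $\lambda<\kappa$; in case (i), choose any $\lambda\in(1,\kappa)$.
By \eqref{eq:posterior_OM} and Lemma~\ref{lem:centres}(b),
\[
\lim_{r\to0}\frac{\mu^y(B_r(x))}{M_r}=\exp\bigl(\min I^y-I^y(x)\bigr)\quad\text{for every }x\in X.
\]
The strong modes are therefore the minimisers of $I^y$, which exist and lie in $E$.
Given a sequence $(x_n)$ of strong modes, we can choose $r_n\to0$ with $m^y_{r_n}(x_n)/\overline m_{r_n}\to1$, so the set of strong modes is compact by Lemma~\ref{lem:centres}(a).
Proposition~\ref{prop:weak} and Theorem~\ref{thm:generalised} give the remaining assertions.
\end{proof}

\section{Nonexistence of MAP estimators}
\label{sec:sharpness}

This section examines the hypotheses on the prior and on the potential in turn.
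Potentials are specified up to the additive constant that normalises $\mu^y$, which does not affect any of the claims.

\paragraph{Densities that are flat at the origin.}
In the first example the prior is a random walk, and its limit is observed with standard Gaussian noise.
The result applies to the $p$-exponential density for every $p>2$.

\begin{proposition}
\label{prop:flat}
Let $\rho=\rho(0)\ee^{-q}$ be a continuous, positive, even density of finite variance, nonincreasing on $[0,\infty)$, with $q(t)>0$ for $t\neq0$ and $\liminf_{t\to0}q(t)/t^2=0$.
Let $X$ be the space of convergent real sequences with the supremum norm.
There are a series prior on $X$ with all $\rho_i=\rho$ and a functional $\mathcal{G}\in X^*$ such that the posterior with $\Phi(x)=\frac12(\mathcal{G}(x)-1)^2$ has no weak mode and no generalised strong mode.
\end{proposition}

\begin{proof}
Choose $t_n\in(0,1]$ with $q(t_n)\leq8^{-n}t_n^2$, and divide $\Naturals$ into consecutive blocks $D_n$ of length $d_n\defeq\lceil4^nt_n^{-2}\rceil$.
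For $i\in D_n$ put $a_i\defeq1/(d_nt_n)$, so that $\sum_ia_i^2\leq\sum_n4^{-n}<\infty$.
Define
\[
e_i(j)\defeq a_i\one\{j\geq i\},\qquad f_i(x)\defeq\frac{x(i)-x(i-1)}{a_i},\qquad\mathcal{G}(x)\defeq\lim_{j\to\infty}x(j),
\]
with $x(0)\defeq0$.
Then $f_i(e_j)=\delta_{ij}$ and $(P_Nx)(j)=x(\min\{j,N\})$, so $P_Nx\to x$ for every $x\in X$.
The real series $\sum_ia_i\xi_i$ converges almost surely, having independent centred terms with summable variances, and therefore so does $\sum_i\xi_ie_i$ in $X$.

The points $z_n\defeq t_n\sum_{i\in D_n}e_i\in E_0$ satisfy $\mathcal{G}(z_n)=1$ and $I^y(z_n)=d_nq(t_n)\leq2^{1-n}$.
On the other hand $I^y>0$ everywhere, because $I_0$ vanishes only at $0$ and $\Phi(0)=\frac12$.
So for every $x\in X$ there is $z\in E_0$ with $I^y(z)<I^y(x)$.
For any $x_j\to x$ and $r_j\to0$, Lemma~\ref{lem:limits} and \eqref{eq:transfer} give
\[
\limsup_{j\to\infty}\frac{\mu^y(B_{r_j}(x_j))}{\mu^y(B_{r_j}(z))}\leq\exp\bigl(I^y(z)-I^y(x)\bigr)<1.
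\]
Hence $x$ is neither a generalised strong mode nor a weak mode.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The implication (a)$\Rightarrow$(b) was proved in Section~\ref{sec:existence}, and (b)$\Rightarrow$(c) follows by taking $g$ constant.
If (a) fails, then $q''(0)=0$ because $q$ is minimal at $0$, so $q(t)/t^2\to0$ and Proposition~\ref{prop:flat} shows that (c) fails.
\end{proof}

With an unconditional basis, Theorem~\ref{thm:generalised} rules out such a complete failure. Its conclusion still cannot be upgraded to strong modes.

\begin{proposition}
\label{prop:c0}
For every $p>2$ there are a $p$-exponential series prior on $X=c_0$, with $e_i$ positive multiples of the unit vectors, and a bounded continuous potential such that $\mu^y$ has exactly one generalised strong mode and no strong mode.
\end{proposition}

\begin{proof}
Divide $\Naturals$ into consecutive blocks $D_n$ of length $n4^n$, and for $i\in D_n$ let $e_i$ be $8^{-n}$ times the $i$th unit vector.
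Then $(e_i)$ is a $1$-unconditional basis and $\sum_i\norm{e_i}<\infty$, so \eqref{eq:series} converges almost surely.
The point $x^\star\defeq\sum_n2^{-n}\sum_{i\in D_n}e_i$ lies in $E$, since $I_0(x^\star)=p^{-1}\sum_nn2^{(2-p)n}$.

The even function $F(t)\defeq\PP(\absval{\xi_1-t}\leq1)$ has $F''(0)=2\rho'(1)<0$, so $F(t)/F(0)\leq\ee^{-at^2}$ for some $a>0$ and all small $t$.
Now $m_r(x^\star)$ is a product over the coordinates of factors that are at most one. Keeping only those from $D_n$ gives
\begin{equation}
\label{eq:c0}
m_{8^{-n}}(x^\star)\leq\bigl(F(2^{-n})/F(0)\bigr)^{n4^n}\leq\ee^{-an}\quad\text{for large }n.
\end{equation}

Here $I_0$ is a sum of nonnegative continuous functions, so it is lower semicontinuous.
Thus $\omega(\delta)\defeq I_0(x^\star)-\inf_{B_\delta(x^\star)}I_0$ is bounded, nondecreasing and tends to zero as $\delta\to0$.
With $\omega(0)\defeq0$, the potential
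\[
\Phi(x)\defeq\int_1^2\omega\bigl(v\norm{x-x^\star}\bigr)\,\rd v+\min\{\norm{x-x^\star},1\}
\]
is bounded and continuous, and $I^y(x)>I_0(x^\star)=I^y(x^\star)$ for $x\neq x^\star$.
By Theorem~\ref{thm:generalised}, $x^\star$ is the only generalised strong mode, and hence the only candidate for a strong mode.
But \eqref{eq:c0} shows that $\mu^y(B_r(x^\star))/\mu^y(B_r(0))\to0$ along $r=8^{-n}$.
\end{proof}

\paragraph{The condition on the potential.}
\citet{Lambley2023} asked whether coercivity of $I^y$, which suffices for weak modes, also suffices for strong modes.
\citet[Section~6.5]{KLS2023} construct a continuous reweighting of a Gaussian measure on $\ell^2$ with a weak mode that is not strong, using perturbations that dominate at positive radii but not in the limit.
Part (b) below uses the same idea.
It applies to every infinite-dimensional prior covered by Theorem~\ref{thm:main}, Gaussian or not, and keeps $I^y$ coercive.

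\begin{proposition}
\label{prop:growth_sharp}
\begin{enumerate}
\item Theorem~\ref{thm:main} is false with $\kappa=1$, even for the standard Gaussian prior on $\Reals$.
\item Let $\mu_0$ be a series prior with infinitely many terms and super-Gaussian coefficient densities, and let $0<\delta<1$.
There is a potential $\Phi$, Lipschitz on bounded sets, such that $\ee^{-\Phi}$ is $\mu_0$-integrable and $I^y\geq(1-\delta)I_0$, but $\mu^y$ has no strong mode.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $t_n=2^n$, and let $\chi_n$ be continuous and nondecreasing, equal to $0$ on $[0,t_n-1/t_n]$ and to $1$ on $[t_n,\infty)$.
Define $\ee^{g}\defeq1+\sum_nn\ee^{t_n^2/2}\chi_n$ and $\Phi(x)\defeq-g(\absval{x})$.
Since $\mu_0(\absval{x}\geq t_n-1/t_n)=O(t_n^{-1}\ee^{-t_n^2/2})$, condition \eqref{eq:growth} holds with $\kappa=1$.
The Lebesgue density of $\mu^y$ is continuous and is unbounded along $(t_n)$, so there is no mode.

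(b) We first check that $I_0(S)=\infty$ almost surely.
Choose $a_i>0$ with $q_i(a_i)=1$. By concavity $q_i(t)\leq t^2/a_i^2$ for $t\geq a_i$, so
\[
\PP(\absval{\xi_i}\geq a_i)\geq2a_i\rho_i(0)\int_1^\infty\ee^{-t^2}\,\rd t\geq\PP(\absval{\xi_i}<a_i)\int_1^\infty\ee^{-t^2}\,\rd t.
\]
The independent events $\{q_i(\xi_i)\geq1\}$ thus have probabilities bounded away from zero, and almost surely infinitely many of them occur.

As $I_0$ is lower semicontinuous (Proposition~\ref{prop:OM}), the nonnegative Lipschitz functions $\psi_j(x)\defeq\inf_h\{I_0(h)+j\norm{x-h}\}$ increase to $I_0$.
Put $x_n\defeq4ne_1/\norm{e_1}\in\supp(\mu_0)$. Since $\mu_0$ has no atoms, we can choose $r_n\leq1/n$ with $\mu_0(B_{r_n}(0))\leq4^{-n}$.
As $j\to\infty$, the functions
\[
\min\bigl\{\delta\psi_j(x),\,j(r_n-\norm{x-x_n})_+\bigr\}
\]
increase to infinity almost everywhere in the interior of $B_{r_n}(x_n)$, a set of positive measure.
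Taking $j$ large and multiplying by a suitable constant in $(0,1]$ gives a Lipschitz function $\phi_n$, supported in $B_{r_n}(x_n)$, with $0\leq\phi_n\leq\delta I_0$ and $\int(\ee^{\phi_n}-1)\,\rd\mu_0=2^{-n}$.

Let $\Phi\defeq-\sum_n\phi_n$.
The supports are disjoint and escape to infinity, so $\Phi$ is Lipschitz on bounded sets, $\int\ee^{-\Phi}\,\rd\mu_0=2$ and $I^y\geq(1-\delta)I_0$.
Also $\Phi=0$ on $B_1(0)$, and $I_0$ vanishes only at $0$ because concavity gives $q_i(t)>0$ for $t\neq0$.
By Proposition~\ref{prop:weak}, the origin is the only weak mode.
It is not a strong mode, since $\mu^y(B_{r_n}(x_n))/\mu^y(B_{r_n}(0))\geq2^{-n}/4^{-n}\to\infty$.
\end{proof}

\section{Closing remarks}
\label{sec:closing}

The agreement between strong MAP estimators and variational minimisers does not depend on a Cameron--Martin space or on a norm fitted to the prior.
For the priors of Theorem~\ref{thm:main}, the compactness needed in the proof comes from the convergence of the series itself, through the inequality \eqref{eq:Anderson}.
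For $p$-exponential priors this settles the range of exponents: the agreement holds in every separable Banach space precisely when $p\leq2$.

Several questions remain.
The constant $5$ in Theorem~\ref{thm:main} comes from the kernel $k_1$, and we do not know whether $\kappa>1$ suffices for all super-Gaussian densities.
Theorem~\ref{thm:dichotomy} is restricted to regular densities, and a characterisation without smoothness or moment assumptions would be of interest.
Our arguments also use the independence of the coefficients, through Harris' inequality, and the coefficient functionals $f_i$.
They therefore do not cover hierarchical priors with a shared random scale, or expansions in redundant frames.

\end{document}
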